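\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\mi}{\widetilde M}
\newcommand{\oo}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\eps}{\epsilon}

\begin{document}

\centerline{\bf LINEAR BOUNDS for BRANCHING}
\centerline{\bf in ANOSOV and PSEUDO-ANOSOV FLOWS of $3$-MANIFOLDS}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This article bounds the branching of an Anosov or pseudo-Anosov flow in terms
of the underlying $3$-manifold alone. The number of branching leaves is shown
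to be at most linear in the size of any triangulation. In a hyperbolic
manifold it is at most a universal constant times the volume, and so is the
total length of the associated closed geodesics. A similar bound on the
number holds in every manifold, in terms of the pieces of its torus
decomposition. The linear rate is optimal. The flows are not required to be
transitive.

\vskip .1in

Let $\Phi$ be a pseudo-Anosov flow in a closed $3$-manifold $M$. Anosov flows
are included, and are the case of main interest. A stable leaf in the
universal cover $\mi$ is a {\em branching leaf} if, in the leaf space, it is
not separated from some other leaf. A maximal set of two or more pairwise non
separated leaves will be called a {\em branching}, and its cardinality is its
{\em length}.

The basic results are due to Fenley. He proved that branching leaves are
periodic, that a branching is ordered like $\{1,\dots,n\}$ or like $\ZZ$, and
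that the number $b(\Phi)$ of branching leaves modulo $\pi_1(M)$ is finite.
This was done for Anosov flows in \cite{Fe1} and for pseudo-Anosov flows in
\cite{Fe2}. The branching leaves therefore single out $b(\Phi)$ closed orbits
of $\Phi$, the {\em branching orbits}. This structure has been used in the
study of surgeries \cite{Bo-Ia}, in distinguishing flows in one manifold
\cite{Be-Yu}, and in the proof that non $\RR$-covered Anosov flows in
hyperbolic manifolds are quasigeodesic \cite{Fe3}. There are also versions
for group actions on bifoliated planes \cite{BBM,Ba-Ma,Ia}.

The finiteness of $b(\Phi)$ comes from a compactness argument. It depends on
the size of the product neighborhoods of the particular flow, and gives no
relation between $b(\Phi)$, or $n$, and the manifold. Recently Bowden and
Colin \cite{Bo-Co} proved that a closed hyperbolic manifold has only finitely
many Anosov flows up to orbit equivalence, and Gabai and Li \cite{Ga-Li}
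proved this for Anosov and pseudo-Anosov flows. Consequently $b(\Phi)$ is
bounded in each hyperbolic manifold. This does not provide a value for the
bound, nor a common bound for the infinitely many manifolds of volume less
than a given number. We know of no earlier estimate of either kind.

We assume throughout that $M$ is orientable. Otherwise the results apply to
the orientable double cover, where the branchings are the same and $b(\Phi)$
is no smaller. Reversing the flow gives the statements for unstable leaves.

\begin{main}\label{A}
Let $\Phi$ be a pseudo-Anosov flow in $M$, and suppose that $M$ is
triangulated with $t$ tetrahedra. Then
$$b(\Phi)\ \le\ 24\,(t+1),$$
and every finite branching has length at most $24(t+1)+1$. Furthermore the
branching orbits have non zero powers which are freely homotopic to closed
paths in the dual graph that, all together, cross each face at most $24$
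times.
\end{main}

The triangulation is arbitrary and need not be related to the flow. Since
hyperbolic manifolds of bounded volume may require arbitrarily many
tetrahedra, theorem \ref{A} does not yet give a bound by the volume. Such a
bound holds, with no condition on the injectivity radius:

\begin{main}\label{B}
There is a universal constant $C$ so that, for every pseudo-Anosov flow
$\Phi$ in a closed hyperbolic manifold $M$, each of the following is at most
$C\vol(M)$:

(1) the number $b(\Phi)$,

(2) the length of any finite branching,

(3) the sum, over the branching orbits, of the lengths of their geodesic
representatives.
\end{main}

In general $M$ is irreducible, so by geometrization its torus decomposition
has hyperbolic pieces and Seifert pieces. Let $v(M)$ be the total volume of
the hyperbolic pieces. Let $s(M)$ be the sum over the Seifert pieces of
$1+|\chi|$, where $\chi$ is the Euler characteristic of the base orbifold.

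\begin{main}\label{C}
There is a universal constant $C$ so that, for every pseudo-Anosov flow
$\Phi$ in a closed manifold $M$, both $b(\Phi)$ and the length of any finite
branching are at most $C\,(v(M)+s(M))$.
\end{main}

In particular the bound does not depend on how the pieces are glued. The
method also limits the way branching orbits cross surfaces:

\begin{maincor}\label{D}
Let $S$ be a closed, connected, oriented surface of positive genus, mapped
into $M$. Then the algebraic intersection numbers of $S$ with the branching
orbits $\gamma$ satisfy $\sum_\gamma|\gamma\cdot S|\le 48\,|\chi(S)|$.
\end{maincor}

Finally the order of growth in theorems \ref{A}, \ref{B} and \ref{C} is the
correct one, already for Anosov flows.

\begin{main}\label{E}
There are Anosov flows $\Phi_k$ in closed hyperbolic manifolds $M_k$, for
$k\ge1$, so that $b(\Phi_k)\ge k$, while $M_k$ has volume $O(k)$ and a
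triangulation with $O(k)$ tetrahedra. The sum in theorem \ref{B} (3) is a
fixed positive multiple of $\vol(M_k)$. In addition $b(\Phi)$ is unbounded
among Anosov flows in manifolds with $v(M)=0$.
\end{main}

We do not claim that the constants are best possible, and theorem \ref{E}
does not address the sharpness of the bound for a single branching.

\vskip .1in

The model for the proof is the counting argument of Kneser and Haken, in the
form used by Dunwoody \cite{Du}: three points of a tree have only one center,
so a triangle accounts for at most one branch point. Normal surface methods of
this kind were applied to singular orbits by Li \cite{Li}. They do not apply
directly here. An Anosov foliation is locally a product, and two non separated
leaves may be very far apart when measured with a given triangulation.

We use both foliations instead. Two consecutive non separated leaves are
joined by a pair of adjacent lozenges. This configuration divides the orbit
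space into five cyclically ordered regions, and we say that three points
surround it if they do not lie in three consecutive regions. The main fact is
that three points surround at most $12$ configurations (proposition
\ref{twelve}). Its proof starts from the observation of Fenley \cite{Fe1}
that the common corners of two such pairs cannot be too close to each other.
On the other hand the surrounding triples define a cocycle which is dual to
the closed orbit at the common corner (proposition \ref{dual}). So every
configuration is surrounded by some face of any triangulation. To handle
Margulis tubes and tori we average this cocycle over abelian subgroups, a
standard device in bounded cohomology, see \cite{Gr}.

Section 2 recalls the results we need. Section 3 proves the bound for
triples, and section 4 deduces theorem \ref{A} and corollary \ref{D}. Theorems
\ref{B} and \ref{C} are proved in section 5, and theorem \ref{E} in section 6.

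\section{Background}

General references for this section are \cite{Fe-Mo,Ba-Fe,Ba-Ma}. Let
$\Gamma=\pi_1(M)$. The orbit space $\oo$ of the lifted flow is a plane, and
the projection $\Theta:\mi\to\oo$ is a trivial $\RR$-bundle. We orient $\oo$.
As $M$ is orientable, $\Gamma$ preserves this orientation.

From now on leaves are considered in $\oo$. The stable and unstable leaves of
$p\in\oo$ are written $W^s(p)$ and $W^u(p)$. A leaf is a closed subset. It is
either a line, or a union of three or more rays starting at a singular point.
A {\em half leaf} at $p$ is a component of $W^s(p)-\{p\}$ or of
$W^u(p)-\{p\}$. The components of the complement of a leaf are its
{\em sectors}. A leaf {\em separates} two sets if they lie in different
sectors. A stable and an unstable leaf have at most one common point. An
unstable segment which crosses a stable leaf at a regular point has its
endpoints in different sectors of that leaf. A {\em rectangle} is a compact
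region without singular points where the two foliations are the coordinate
foliations of $[0,1]^2$.

A point or a leaf is {\em periodic} if its stabilizer in $\Gamma$ is non
trivial, in which case the stabilizer is infinite cyclic. Singular points are
periodic. A periodic leaf contains exactly one periodic point, and the other
leaves contain none. In particular both leaves through a regular periodic
point are lines. The $\Gamma$-orbit of a periodic point meets each compact
subset of $\oo$ in a finite set, because a closed orbit meets a compact local
section finitely many times.

A point of $\oo$ is {\em generic} if neither of its leaves is periodic. There
are countably many periodic leaves, so generic points are dense.

A {\em lozenge} is a closed region of $\oo$ which is foliated like $[0,1]^2$
with two opposite vertices removed. The remaining two vertices are its
{\em corners}. Its four {\em sides} are a stable and an unstable ray from each
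corner.

We use the following structure theorem. See \cite[section 4]{Fe1} for Anosov
flows and \cite[theorem 4.9]{Fe2} for the general case.

\begin{theorem}[Fenley]\label{fenley}
Two non separated stable leaves belong to a unique branching. The leaves of a
branching are periodic. They have a natural linear order, defined up to
reversal, which is isomorphic to $\{1,\dots,n\}$ or to $\ZZ$. For any two
consecutive leaves there are two lozenges with a common periodic corner and a
common unstable side, whose other corners are the periodic points of the two
leaves.
\end{theorem}

The finiteness of $b(\Phi)$ will not be assumed.

\section{Forks}

\begin{define}
A {\em fork} is a pair $x=(c,U)$, where $c$ is a periodic point and $U$ is an
unstable half leaf at $c$ which is a common side of two lozenges with corner
$c$. Following \cite{Fe1}, $c$ is called the {\em pivot}. The fork is regular
or singular according to whether $c$ is. Let $Z_+$ be the lozenge entered on
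turning counterclockwise from $U$ around $c$, and let $Z_-$ be the other one.
Let $F_\pm$ be the stable leaf of the second corner of $Z_\pm$.
\end{define}

One may picture $Z_+\cup Z_-$ as $[-1,1]\times[0,1]$ without the points
$(\pm1,0)$ and $(0,1)$, with horizontal stable leaves. Then $c=(0,0)$,
$U=\{0\}\times(0,1)$, and the two halves of the top side lie in $F_+$ and
$F_-$.

The stabilizer $\Gamma_x$ of a fork is infinite cyclic. Let $g_x$ be a
generator. It preserves $F_+$ and $F_-$, so it represents a non zero power of
the closed orbit associated to either leaf. Let $m(\Phi)$ be the number of
$\Gamma$-orbits of forks.

\begin{lemma}\label{count}
Every branching leaf is the leaf $F_+$ or $F_-$ of some fork. Hence
$b(\Phi)\le2m(\Phi)$. Every finite branching has length at most $2m(\Phi)+1$.
\end{lemma}

\begin{proof}
The first assertion is contained in theorem \ref{fenley}. A branching of
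length $n$ gives $n-1$ forks, one for each pair of consecutive leaves. An
element of $\Gamma$ taking one of these forks to another preserves the
branching. It therefore acts on the branching as the identity or as the order
reversing bijection. So a $\Gamma$-orbit contains at most two of the $n-1$
forks.
\end{proof}

Let $x=(c,U)$ be a regular fork, and put $E=W^s(c)$ and $G=W^u(c)$. The
{\em front} of $E$ is the sector containing $U$, and the {\em back} is the
other sector. For $\eps=\pm$, {\em side $\eps$} of $G$ is the sector of $G$
containing the interior of $Z_\eps$. The product structure of the lozenges
gives:

\vskip .05in
$(*)$ \ An unstable leaf which meets $E$ on side $\eps$ contains a segment
$J\subset Z_\eps$ from $E$ to $F_\eps$. The stable leaves meeting $U$ are
those meeting the interior of $J$, and they do so in the same order. Hence
they are exactly the stable leaves which separate $E$ from $F_\eps$.
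\vskip .05in

In particular $F_\eps$ lies in the front of $E$ and misses $U$, so it misses
$G$. Define five regions as follows:
\begin{itemize}
\item $A_\eps$ is the set of points which $F_\eps$ separates from $c$,
\item $Q_\eps$ is the part of the back of $E$ on side $\eps$ of $G$,
\item $D$ is the front of $E$ with $A_+\cup A_-$ removed.
\end{itemize}
The set $F_\eps\cup A_\eps$ is connected and misses $E\cup G$. So it lies in
the front of $E$ and on side $\eps$ of $G$. Every generic point lies in
exactly one of the five regions. Primes will denote the objects associated to
a second fork $x'$.

\begin{lemma}\label{nest}
Let $x,x'$ be regular forks so that $E'$ meets $U$ and $E$ is in the back of
$E'$. Then there is a sign $\delta$ so that $A_+\cup A_-\subset A'_\delta$,
and so that $E$ and its back are contained in $Q'_\delta$. In particular $G'$
misses $E$.
\end{lemma}

\begin{proof}
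The pivots $c,c'$ are distinct periodic points, so $G$ and $G'$ are disjoint.
Let $G$ lie on side $\delta$ of $G'$. As $G$ meets $E'$, it meets
$F'_\delta$ by $(*)$. Now $c$ is in the back of $E'$ and $F'_\delta$ is in its
front. So moving from $c$ along $U$ one meets first $E'$ and then
$F'_\delta$.

By $(*)$ for $x$, the leaf $F'_\delta$ separates $E'$ from $F_\eps$, for both
values of $\eps$. Since $F'_\delta$ meets $U$, it misses the connected set
$F_\eps\cup A_\eps$. Therefore $A_\eps\subset A'_\delta$.

Also by $(*)$, every unstable leaf which meets $E$ meets $F'_\delta$. As $G'$
misses $F'_\delta$, it misses $E$. Hence $E'\cup G'$ is contained in the front
of $E$. The union of $E$ and its back is then a connected set which misses
$E'\cup G'$. It contains the point $c\in Q'_\delta$, so it lies in
$Q'_\delta$.
\end{proof}

Each fork $x$ now assigns a {\em color} $k_x(p)\in\{-2,-1,0,1,2\}$ to every
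generic point $p$. If $x$ is regular let
$$k_x=0\ \text{ in } D,\qquad k_x=\pm1\ \text{ in } A_\pm,\qquad
k_x=\pm2\ \text{ in } Q_\pm .$$
If $x$ is singular, number the sectors of $W^s(c)$ counterclockwise as
$S_0,S_1,S_2,\dots$, with $U\subset S_0$. Let $k_x$ be $0$ in $S_0$, $2$ in
$S_1$, and $-2$ in all the other sectors.

For generic $p,q$, let $\theta_x(p,q)$ be the unique number in $[-2/5,2/5]$
which is congruent to $(k_x(q)-k_x(p))/5$ modulo $\ZZ$. Let
$$\omega_x(p,q,r)\ =\ \theta_x(p,q)+\theta_x(q,r)+\theta_x(r,p)\ \in\
\{-1,0,1\}.$$
These functions are alternating. They are also equivariant, because
$k_{gx}(gp)=k_x(p)$ for $g\in\Gamma$. For any generic points $p_0,\dots,p_l$,
\begin{equation}\label{fan}
\sum_{j=0}^{l-1}\theta_x(p_j,p_{j+1})-\theta_x(p_0,p_l)\ =\
\sum_{j=1}^{l-1}\omega_x(p_0,p_j,p_{j+1}).
\end{equation}

If the colors of $p,q,r$ lie among three consecutive residues modulo $5$, then
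$\omega_x(p,q,r)=0$. So $\omega_x(p,q,r)\ne0$ forces the colors to be
$i,\,i+2,\,i-2$ modulo $5$, for some $i$. For a regular fork this leaves three
possibilities:

\vskip .05in
{\em Type 1.} The points lie in $D$, $Q_+$, $Q_-$.

{\em Type 2.} The points lie in $Q_{-\eps}$, $A_\eps$, $D$, for some $\eps$.

{\em Type 3.} The points lie in $Q_{-\eps}$, $A_\eps$, $A_{-\eps}$, for some
$\eps$.
\vskip .05in

\noindent
In each type $E$ separates one of the points from the other two. We call it
the {\em isolated} point.

\begin{proposition}\label{twelve}
For any three generic points $p,q,r$, there are at most $12$ forks $x$ with
$\omega_x(p,q,r)\ne0$.
\end{proposition}

\begin{proof}
Consider singular forks first. For such a fork the three points lie in three
different sectors of $W^s(c)$, and one of these sectors contains $U$. At most
one stable leaf has the three points in different sectors. Indeed any other
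stable leaf lies in one sector of the first, and the complement of that sector
is connected and contains two of the points. Each sector of $W^s(c)$ contains
one unstable half leaf at $c$. So there are at most $3$ singular forks.

For regular forks there are three types and three choices of isolated point.
It suffices to show that each of these nine possibilities occurs at most once.
Let $x\ne x'$ be regular forks of the same type, both with isolated point $p$.
Then the fronts of $E$ and $E'$ intersect, and so do their backs. If $E=E'$
this gives $c=c'$ and $U=U'$, so $E$ and $E'$ are disjoint. The sector of $E$
not containing $E'$ is disjoint from the sector of $E'$ not containing $E$.
Hence one of these is a front and the other is a back. After exchanging $x$
and $x'$ if necessary,
$$E\ \text{ is in the back of } E',\qquad\text{and}\qquad E'\ \text{ is in the
front of } E.$$

\noindent\underline{Case 1} \ The forks have type 1.

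The points $q,r$ lie in the back of $E$ and on opposite sides of $G'$. So $G'$
meets the back of $E$. Since $c'$ is in the front of $E$, the leaf $G'$ meets
$E$. By lemma \ref{nest}, $E'$ does not meet $U$.

As $G'\ne G$, it contains a segment $J$ from $E$ to some $F_\eps$, as in
$(*)$. The point $c'$ is not in the interior of $J$, because $E'$ misses $U$.
So moving along $G'$ from $E$ into the front of $E$, one meets $F_\eps$ no
later than $c'$, and after $c'$ one runs along $U'$. It follows that
$U'\subset A_\eps$, and that $F_\eps$ either equals $E'$ or lies in its back.
The front of $E'$ is thus a connected set which misses $F_\eps$ and contains
$U'$. Hence it is contained in $A_\eps$. But it contains $p$, and $p\in D$.
This is a contradiction.

\vskip .1in
\noindent\underline{Case 2} \ The forks have type 2 or type 3.

Name the points so that $p\in Q_{-\eps}$ and $q\in A_\eps$. The leaf $F_\eps$
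separates $q$ from $r$, and both points are in the front of $E'$. So $F_\eps$
meets the front of $E'$, and is therefore contained in it. Thus $E'$ separates
$E$ from $F_\eps$, and by $(*)$ it meets $U$.

Lemma \ref{nest} gives a sign $\delta$ with $p\in Q'_\delta$ and
$A_+\cup A_-\subset A'_\delta$. Since $x'$ has type 2 or 3, one of $q,r$ lies
in $A'_{-\delta}$. As $q\in A'_\delta$, this point is $r$, and $x'$ has type
3. But then $r\notin A_+\cup A_-$, so $x$ has type 2. This contradicts the
equality of the types.
\end{proof}

\noindent{\bf Remark:} An Anosov flow has no singular forks, so $12$ may be
replaced by $9$. In that case $24$ may be replaced by $18$ in theorem \ref{A}.

\section{Branching orbits and triangulations}

We first compare $\theta_x$ with the winding of paths around the pivot. If $x$
is regular, let $\rho$ be the half leaf of $G$ in the back of $E$. If $x$ is
singular, let $\rho$ be the stable half leaf between $S_1$ and $S_2$. In both
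cases a counterclockwise crossing of $\rho$ changes the color from $2$ to
$-2$. For a path $\alpha$ in $\oo-\{c\}$ from a generic point $p$ to a generic
point $q$, let
$$a_x(\alpha)\ =\ \frac{k_x(q)-k_x(p)}5\ +\ \alpha\cdot\rho,$$
where $\alpha\cdot\rho$ is the algebraic number of counterclockwise crossings
of $\rho$. This is additive under concatenation, and is invariant under
homotopies in $\oo-\{c\}$ which fix the endpoints. For a loop it is the
winding number around $c$. In addition $a_x(\alpha)-\theta_x(p,q)$ is an
integer.

\begin{lemma}\label{small}
If $\alpha$ lies in a rectangle which does not contain $c$, then
$a_x(\alpha)=\theta_x(p,q)$.
\end{lemma}

\begin{proof}
It is enough to see that $|a_x(\alpha)|\le2/5$. Let $x$ be regular. A
rectangle meeting both $E$ and $G$ contains $c$, so $\alpha$ misses one of
them. If $\alpha$ lies on one side of $G$ or in the front of $E$, then it
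misses $\rho$, and the colors of $p$ and $q$ differ by at most $2$. If
$\alpha$ lies in the back of $E$, then $a_x(\alpha)$ is $0$ or $\pm1/5$.

Let $x$ be singular. The rectangle meets $W^s(c)$ in at most one segment, and
this segment lies in one half leaf at $c$. So $\alpha$ stays in the union of
two adjacent sectors and the half leaf between them. A counterclockwise
passage from one sector to the next contributes $0$, $1/5$ or $2/5$.
\end{proof}

Fix finitely many $\Gamma$-orbits of forks, and a triangulation of $M$. The
triangulation need not be simplicial. After a small isotopy its edges miss the
singular orbits and the closed orbits associated to the pivots of these forks,
and its vertices lift to points with generic image in $\oo$. We then say that
the triangulation is in {\em general position}.

Lift the triangulation to $\mi$. Evaluating at the images of the vertices in
$\oo$, we regard $\theta_x$ as a $1$-cochain and $\omega_x$ as its coboundary.
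Both descend to
$$M_x\ =\ \mi/\Gamma_x .$$
A $2$-cocycle with finite support in $M_x$ is the same as a finite $1$-cycle
in the dual graph. This correspondence induces Poincar\'e duality
$H^2_c(M_x)\cong H_1(M_x)=\Gamma_x$.

\begin{proposition}\label{dual}
Let $x$ belong to one of the chosen orbits. Then $\omega_x$ has finite support
in $M_x$, and its dual cycle $z_x$ represents a generator of $H_1(M_x)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a face of $M$, with a lift $\tilde\sigma$ to $\mi$. The faces
of $M_x$ over $\sigma$ are the images of the $g^{-1}\tilde\sigma$, where $g$
runs over $\Gamma/\Gamma_x$, and
$\omega_x(g^{-1}\tilde\sigma)=\omega_{gx}(\tilde\sigma)$. Therefore
\begin{equation}\label{faces}
\#\{\text{faces of $M_x$ over $\sigma$ where }\omega_x\ne0\}\ =\
\#\{y\in\Gamma x\ |\ \omega_y(\tilde\sigma)\ne0\}.
\end{equation}
By proposition \ref{twelve} the support is finite.

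For $y\in\Gamma x$ and an oriented edge $e$ of $\mi$, define the integer
$\eta_y(e)=a_y(\Theta(e))-\theta_y(e)$.

\vskip .1in
\noindent\underline{Claim} \ For each $e$, we have $\eta_y(e)=0$ for all but
finitely many $y\in\Gamma x$.

Cut $\Theta(e)$ into finitely many subpaths, each in the interior of a
rectangle. The pivots of the forks in $\Gamma x$ form a closed discrete set
which misses $\Theta(e)$. By a small homotopy avoiding this set, make the
division points $p_0,\dots,p_l$ generic. Only finitely many $y\in\Gamma x$
have their pivot in one of the rectangles. For all the others, lemma
\ref{small} and (\ref{fan}) give
$$\eta_y(e)\ =\ \sum_{j=1}^{l-1}\omega_y(p_0,p_j,p_{j+1}).$$
By proposition \ref{twelve} this is non zero for at most $12\,l$ forks. The
claim follows.
\vskip .1in

As in (\ref{faces}), the claim says that $\eta_x$ has finite support in $M_x$.
Adding the coboundary of $\eta_x$ to $\omega_x$ gives the cochain which
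assigns to a face $\tilde\sigma$ the winding number of
$\Theta(\partial\tilde\sigma)$ around $c$. Since $\mi\cong\oo\times\RR$, this
is the algebraic intersection number of $\tilde\sigma$ with the flow line
$\Theta^{-1}(c)$. Hence, up to sign, the class of $\omega_x$ in $H^2_c(M_x)$
is dual to the closed curve $\Theta^{-1}(c)/\Gamma_x$. This curve generates
$H_1(M_x)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Let $x_1,\dots,x_m$ be forks in distinct $\Gamma$-orbits, and put the
triangulation in general position. The non zero coefficients of $z_{x_i}$ are
$\pm1$, so it is a sum of closed paths in which no edge is used twice. By
proposition \ref{dual}, one of these paths is non zero in $H_1(M_{x_i})$. Its
projection $\lambda_i$ to $M$ is a closed path in the dual graph which
represents a non zero power of $g_{x_i}$. By (\ref{faces}) and proposition
\ref{twelve}, the paths $\lambda_1,\dots,\lambda_m$ together cross each face
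at most $12$ times.

The dual graph has $t$ vertices and $2t$ edges, so there are $t+1$ edges
outside a maximal tree. Each $\lambda_i$ is essential, so it uses one of them.
Hence $m\le12(t+1)$. It follows that $m(\Phi)\le12(t+1)$, and lemma
\ref{count} gives the two numerical bounds.

Now take $m=m(\Phi)$. Each branching orbit is associated to the leaf $F_+$ or
$F_-$ of some $x_i$, and then a non zero power of it is freely homotopic to
$\lambda_i$. Each $\lambda_i$ is used for at most two branching orbits. This
proves the last assertion.
\end{proof}

\begin{proof}[Proof of corollary \ref{D}]
Let $x_1,\dots,x_m$ represent all the orbits of forks, and take a
triangulation in general position. The cocycle
$\Omega_i=\sum_{y\in\Gamma x_i}\omega_y$ descends to $M$, where it is dual to
the projection of $z_{x_i}$. So its value on $S$ is $\pm\,g_{x_i}\cdot S$.

Choose an equivariant map, not necessarily continuous, from $\mi$ to the set
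of generic points, which agrees with $\Theta$ at the vertices. This extends
$\Omega_i$ to a singular cocycle in $M$. By proposition \ref{twelve},
$\sum_i|\Omega_i|\le12$ on every singular triangle. The simplicial volume of
$S$ is $2|\chi(S)|$ \cite{Gr}, so $\sum_i|g_{x_i}\cdot S|\le24|\chi(S)|$. Each
branching orbit has some $g_{x_i}$ as a non zero power, and each $i$ is needed
at most twice.
\end{proof}

\section{Branching and volume}

We now show that solid tori and thickened tori need not be counted in the
triangulation, however they are attached.

\begin{theorem}\label{filling}
Let $\Phi$ be a pseudo-Anosov flow in $M$. Let $N\subset M$ be a compact
$3$-dimensional submanifold, possibly disconnected, which has a simplicial
triangulation with $t$ tetrahedra. Suppose that each component of the closure
of $M-N$ is a solid torus or $T^2\times[0,1]$. Then $m(\Phi)\le408\,t$.
\end{theorem}

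\begin{proof}
Extend the triangulation to $M$, using any number of additional tetrahedra.
Put it in general position for all the forks, moving $N$ along with it. Say
that an orbit $\Gamma x$ is {\em hidden} if $\omega_y$ vanishes on every
lifted face of $N$, for every $y\in\Gamma x$. Since $N$ has at most $4t$
faces, proposition \ref{twelve} shows that at most $48t$ orbits are not
hidden.

Let $\Gamma x$ be hidden. Then $z_x$ misses the preimage of $N$ in $M_x$. So
it is a sum of cycles, each contained in one component of the preimage of
$M-N$. One of these cycles, $z'$, is non zero in $H_1(M_x)$. We assign the
orbit $\Gamma x$ to the component $P$ of the closure of $M-N$ over which $z'$
lies.

We will prove that if $\partial P$ has $e$ edges, then at most $60e$ orbits
are assigned to $P$. As $\partial N$ has at most $6t$ edges, this gives
$m(\Phi)\le48t+360t$.

Fix a component $\widetilde P$ of the preimage of $P$ in $\mi$. Its stabilizer
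$H$ is a quotient of $\pi_1(P)$, so it is abelian. In each orbit assigned to
$P$, choose the representative $x$ so that $z'$ lies in the image of
$\widetilde P$ in $M_x$. This image is $\widetilde P/(H\cap\Gamma_x)$. Thus
$z'$ represents a non trivial element $g$ of $H\cap\Gamma_x$. Let
$$\Omega_x\ =\ \sum_{y\in Hx}\omega_y .$$
This is an $H$-invariant cocycle on triples of generic points. It defines an
integral cocycle in $P=\widetilde P/H$, which vanishes in $\partial P$ and is
dual to the projection of $z'$. The homomorphism $H_1(P)\to H$ sends that
projection to $g$, which has infinite order. Therefore
\begin{equation}\label{nonzero}
[\Omega_x]\ \text{ is a non zero integral class in }\ H^2(P,\partial P;\RR).
\end{equation}

Fix an invariant mean on $H$ and a generic point $p_*$, the same for all $x$.
For generic $p,q$, let $\beta_x(p,q)$ be the mean of the bounded function
$h\mapsto\Omega_x(p,q,hp_*)$. Then $\beta_x$ is $H$-invariant, and by the
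cocycle identity its coboundary is $\Omega_x$. For different representatives
$x$ the sets $Hx$ are disjoint. So proposition \ref{twelve} gives
\begin{equation}\label{upper}
\sum_x|\beta_x(p,q)|\ \le\ 12 .
\end{equation}
The restriction of $\beta_x$ to $\partial P$ is a $1$-cocycle. The connecting
map $H^1(\partial P;\RR)\to H^2(P,\partial P;\RR)$ sends its class to
$[\Omega_x]$, so this class is not zero. The sum of a $1$-cochain along a
closed edge path will be called its {\em period} on the path.

\vskip .1in
\noindent\underline{Claim} \ There is a simple closed edge path in
$\partial P$ on which the period of $\beta_x$ has absolute value at least
$1/5$.

\vskip .1in
\noindent\underline{Case 1} \ $Hx$ is finite.

The function $\vartheta=\sum_{y\in Hx}\theta_y$ is bounded and $H$-invariant,
takes values in $\frac15\ZZ$, and has coboundary $\Omega_x$. So for each
generic $p$, the map $h\mapsto(\beta_x-\vartheta)(p,hp)$ is a bounded
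homomorphism $H\to\RR$, and hence is zero. A closed edge path in $\partial P$
lifts to a path from a vertex to one of its $H$-translates. It follows that
$\beta_x$ and $\vartheta$ have the same periods, which lie in $\frac15\ZZ$.
Simple closed edge paths generate $H_1(\partial P)$, so one of them has non
zero period.

\vskip .1in
\noindent\underline{Case 2} \ $Hx$ is infinite.

Now $H\cap\Gamma_x$ is infinite and has infinite index in $H$. So
$P=T^2\times[0,1]$ and $H=\pi_1(P)\cong\ZZ^2$. Since $H$ is abelian, $g$ fixes
every $y\in Hx$. Hence $p$ and $gp$ have the same color for every such $y$,
and for every generic $p$. This gives
\begin{equation}\label{same}
\theta_y(p,gp)=0\quad(y\in Hx),\qquad\beta_x(p,gp)=0 .
\end{equation}

Let $\beta^0,\beta^1:H\to\RR$ be the classes of $\beta_x$ in the two boundary
tori. We first show that both vanish at $g$. Let $\widetilde T$ be one of the
two boundary planes of $\widetilde P$. For $y\in Hx$ the cochain $\theta_y$ is
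a $g$-invariant cocycle in $\widetilde T$, because $\Gamma x$ is hidden. So
its sum $\tau(y)$ along an edge path in $\widetilde T$ from a vertex $w$ to
$gw$ depends neither on the path nor on $w$. Translating the path shows that
$\tau(hy)=\tau(y)$ for $h\in H$.

Fix one such path, and let $p_0,\dots,p_l=gp_0$ be the images of its vertices
in $\oo$. By (\ref{fan}) and (\ref{same}),
$$\tau(y)\ =\ \sum_{j=1}^{l-1}\omega_y(p_0,p_j,p_{j+1}).$$
By proposition \ref{twelve} this vanishes for all but finitely many $y$. As
$\tau$ is constant on the infinite set $Hx$, it is identically zero. The sum
of $\beta_x$ along the path is then
$$\beta_x(p_0,gp_0)+\sum_{j=1}^{l-1}\Omega_x(p_0,p_j,p_{j+1})\ =\
\sum_{y\in Hx}\tau(y)\ =\ 0 .$$

Thus $\beta^i=\mu_i\varphi$ for some $\mu_i\in\RR$, where $\varphi:H\to\ZZ$ is
a surjection with $\varphi(g)=0$. Under the isomorphism
$H^2(P,\partial P)\cong H^1(T^2)$, the connecting map takes $(\beta^0,\beta^1)$
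to $\pm(\beta^1-\beta^0)$. By (\ref{nonzero}), $\mu_1-\mu_0$ is a non zero
integer. So $|\mu_i|\ge1/2$ for some $i$. In the corresponding torus take a
simple closed edge path on which $\varphi\ne0$. This proves the claim.
\vskip .1in

By the claim, for each $x$ the sum of $|\beta_x|$ over the edges of
$\partial P$ is at least $1/5$. By (\ref{upper}) these sums add up to at most
$12e$. So at most $60e$ orbits are assigned to $P$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
We choose $N$ separately in each piece of the torus decomposition. All implied
constants are universal.

For hyperbolic pieces we use a theorem of J{\o}rgensen and Thurston, see
\cite[theorem 1.1]{Ko-Ri}. Fix a Margulis constant. Then in any complete
hyperbolic $3$-manifold of finite volume $V$, the closed $1$-neighborhood of
the thick part has a triangulation with $O(V)$ tetrahedra. The complement of
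this neighborhood consists of open solid tori and cusps.

In a Seifert piece remove open fibered neighborhoods of the singular fibers
and of one regular fiber. What is left is the circle bundle with orientable
total space over a compact surface $\Sigma$ with non empty boundary. Cutting
$\Sigma$ along arcs into a disk, one obtains a triangulation of this bundle
with $O(1+|\chi(\Sigma)|)$ tetrahedra. Suppose that the base orbifold has Euler
characteristic $\chi$ and has $k$ cone points. Then $\chi\le2-k/2$ and
$|\chi(\Sigma)|\le|\chi|+k+1$. So the number of tetrahedra is $O(1+|\chi|)$.

Push these submanifolds into the interiors of the pieces, and let $N$ be their
union. After two barycentric subdivisions $N$ has a simplicial triangulation
with $O(v(M)+s(M))$ tetrahedra. The closure of $M-N$ consists of solid tori,
together with one copy of $T^2\times[0,1]$ for each torus of the
decomposition. Theorem \ref{filling} and lemma \ref{count} finish the proof.
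\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
Parts (1) and (2) are the case $s(M)=0$ of theorem \ref{C}. For part (3),
consider a finite cover of $M$. Its branching orbits are the components of the
preimages of the branching orbits of $M$. So the sum in (3) and the volume are
both multiplied by the degree. As $\Gamma$ is residually finite, we may assume
that $M$ has injectivity radius at least $10$.

Take a maximal $1$-separated subset of $M$. Its Delaunay cells are convex
polyhedra inscribed in balls of radius at most $1$, and each point of the
subset lies in a bounded number of cells. The barycentric subdivision is a
geodesic triangulation with $t=O(\vol(M))$ tetrahedra, each of diameter at
most $2$. A closed path in the dual graph which crosses $j$ faces is homotopic
to a loop of length at most $2j$. The paths given by theorem \ref{A} cross at
most $48t$ faces in all, and they represent non zero powers of the branching
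orbits. So the sum in (3) is at most $96t$.
\end{proof}

\section{Flows with many branching leaves}

\begin{proof}[Proof of theorem \ref{E}]
Let $\Phi$ be an Anosov flow with a branching orbit $\gamma$, in a manifold
$M$ whose first Betti number is at least $2$. Then there is a surjection
$\pi_1(M)\to\ZZ$ which vanishes on $\gamma$. Let $M_k$ be the associated
cyclic cover of degree $k$, with the lifted flow $\Phi_k$. The preimage of
$\gamma$ consists of $k$ distinct branching orbits, so $b(\Phi_k)\ge k$. A
triangulation of $M$ lifts to a triangulation of $M_k$ with $O(k)$ tetrahedra.

Fenley showed that there are non $\RR$-covered Anosov flows in closed
hyperbolic manifolds \cite[theorem I of the preprint]{Fe1}. By Agol \cite{Ag},
such a manifold has an orientable finite cover $M$ with first Betti number at
least $2$. For this $M$, the volume of $M_k$ and the sum in theorem \ref{B}
(3) are both proportional to $k$. This proves the first two assertions.

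For the last assertion start with the flow of Bonatti and Langevin
\cite{Bo-La}. It is a non $\RR$-covered Anosov flow in a graph manifold which
is not finitely covered by a torus bundle. By \cite{Lu} this manifold has an
orientable finite cover $M$ with first Betti number at least $2$. All the
$M_k$ are then graph manifolds, so $v(M_k)=0$.
\end{proof}

\end{document}
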